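\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Hn}{\mathcal{H}}
\newcommand{\Var}{\operatorname{Var}}

\title{On tail trend detection under dependence:\\ how much evidence can one record give?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether heavy rainfall has become more frequent is usually decided by a test that takes the observations to be independent, or nearly so. The standard objection is that a stationary climate can produce slow swings by itself. The paper determines how much evidence survives this objection. Under the null hypothesis the exceedances of a high threshold form an arbitrary stationary sequence with memory $m$, where $m$ may be comparable to the length $n$ of the record, or infinite. Suppose that a trend in relative risk would lie $T$ standard errors from zero for independent data. Then the best possible $p$-value behaves like Student's tail probability at $T$ with about $n/m$ degrees of freedom. If $n/m$ has a finite non-integer limit, the exact order is $T^{-\nu}$, with $\nu=\lfloor n/m\rfloor$ for linear and exponential trends and one more for other smooth increasing trends. One explicit test, valid at every sample size, attains these bounds. For unrestricted memory the asymptotic power envelope is found, and log-linear relative risk turns out to be the only continuous trend that cannot be detected.
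\end{abstract}

\section{Introduction}\label{SecIntro}

An increase in the number of extreme events over a century may be a trend. It may also be part of a slow natural fluctuation \citep{CL}. The relative risk model of \citet{HKN} gives a precise meaning to the first explanation. The tests developed for that model and its successors exclude the second one by assumption: the observations are independent, or their memory is negligible compared with the length of the record. The present paper asks what can be concluded without this assumption.

Consider observations $X_1,\ldots,X_n$, where $X_i$ has distribution function $F_{i/n}$. The trend is described by
\begin{equation}\label{Model}
\lim_{x\uparrow x^*}\frac{1-F_s(x)}{1-F(x)}=w(s):=\frac{e^{cg(s)}}{\int_0^1e^{cg(t)}\,dt},\qquad 0\le s\le1 .
\end{equation}
Here $F$ is an unknown distribution function with right endpoint $x^*$, the real constant $c$ is unknown, and $g$ is a known function, such as a history of greenhouse forcing. The choice $g(s)=s$ is the model of \citet{HKN}. For a high threshold $u$ write
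\[
\xi_i:=1_{\{X_i>u\}},\qquad k:=n\bigl(1-F(u)\bigr),\qquad T^2:=2k\int_0^1 w(s)\log w(s)\,ds .
\]
Thus $k$ is about the expected number of exceedances. The number $T$ is of order $|c|\sqrt k$ and measures the trend in standard errors: when $T$ is large, a likelihood ratio test for independent data reports $\log(1/p)\approx T^2/2$.

Natural variability is described as follows. For $m=1,2,\ldots$ let $\Hn_m$ be the hypothesis that $\xi_1,\ldots,\xi_n$ is a stretch of a strictly stationary sequence in which $(\xi_i)_{i\le0}$ and $(\xi_i)_{i>m}$ are independent. Let $\Hn_\infty$ be the hypothesis of strict stationarity alone. Nothing is assumed about the clustering of extremes, about a domain of attraction, or about the observations below $u$. A statistic $p$, possibly randomized, is a \emph{$p$-value for $\Hn_m$} if $Q\{p\le\alpha\}\le\alpha$ for all $\alpha>0$ and all laws $Q$ in $\Hn_m$.

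Our aim is to find how small such a $p$-value can be when the trend is real. The answer is, roughly,
\begin{equation}\label{Student}
\log\frac1p\ \approx\ \Lambda:=\frac\nu2\,\log\Bigl(1+\frac{T^2}{\nu}\Bigr),\qquad \nu\approx\frac nm .
\end{equation}
This is the logarithmic tail of Student's distribution with $\nu$ degrees of freedom, although no normality is assumed under $\Hn_m$.

Now we construct the statistics. Assume for the moment that $g$ is strictly increasing and write $g_i:=g(i/n)$. For $D\ge1$ put $b:=\lfloor (n-(D-1)m)/D\rfloor$ and $x_j:=(j-1)(b+m)$. Only those $D$ with $b\ge2$ are used; for $m=\infty$ this means $D=1$, $b=n$ and $x_1=0$. The blocks $B_j:=\{x_j+1,\ldots,x_j+b\}$, $j=1,\ldots,D$, are separated by gaps of length $m$. Under $\Hn_m$ they therefore carry i.i.d.\ data.

\begin{description}
\item[(i)] If the memory is short, it suffices to compare the totals $N_j:=\sum_{i\in B_j}\xi_i$. For real $z$ let $A_j(z):=\sum_{i\in B_j}e^{zg_i}$ and
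\begin{equation}\label{Stat1}
\rho_j(z):=\frac{A_j(z)}{\frac1j\sum_{i\le j}A_i(z)},\qquad
\mathcal E(z):=\prod_{j=1}^D\frac{\rho_j(z)^{N_j}}{\frac1j\sum_{i\le j}\rho_j(z)^{N_i}} .
\end{equation}
The product is modelled on the partial likelihood of \citet{Cox}. Let $1/p^{(1)}_D$ be the average of $\mathcal E(z)$ under the centred Cauchy law with scale $(1+\sum_jN_j)^{-1/2}$.

\item[(ii)] If the memory is long, we use the fact that under a trend the data reveal their own date. Put $h:=\lfloor b/2\rfloor$ and, for $x=0,\ldots,n-h$,
\[
S(x):=\sum_{i=x+1}^{x+h}\xi_i,\qquad G_z(x):=\sum_{i=x+1}^{x+h}e^{zg_i}.
\]
Choose $J\in\{1,D\}$ and call $B_1$ and $B_J$ pilot blocks. Let $(\hat a,\hat c)$ solve $S(x)=\hat aG_{\hat c}(x)$ for $x=0$ and $x=x_J+h$. There is exactly one solution if both counts are positive. The apparent date $d(S)$ of a count $S$ is the smallest $x$ that minimizes $|S-\hat aG_{\hat c}(x)|$. Every block that is not a pilot has a dating error
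\[
R_j:=\max_{0\le t\le h}\bigl|d\bigl(S(x_j+t)\bigr)-(x_j+t)\bigr| .
\]
With $R_{(1)}\le R_{(2)}\le\cdots$ the ordered errors, define
\begin{equation}\label{Stat2}
p^{(2)}_{D,J}:=D\,\min_{l\ge1}\ \frac1{l!}\Bigl(\frac{2R_{(l)}+1}{h+1}\Bigr)^{l}.
\end{equation}
If a pilot count is zero, or if all blocks are pilots, we set $p^{(2)}_{D,J}:=1$.

\item[(iii)] Finally, the shape of $g$ may date the first block without a pilot. For a lag $j$, a vector $y\in\{0,1\}^{b-j}$ and $r\in\{0,j\}$ put
\[
\ell_{j,r}(y):=\sup_{z}\ \sum_{i=1}^{b-j}y_i\log\frac{e^{zg_{i+r}}}{\sum_{l=1}^{b-j}e^{zg_{l+r}}} .
\]
We say that $y$ looks \emph{early} if $\ell_{j,0}(y)>\ell_{j,j}(y)$ and \emph{late} if $\ell_{j,0}(y)<\ell_{j,j}(y)$. Lag $j$ is \emph{resolved} if $(\xi_1,\ldots,\xi_{b-j})$ looks early and $(\xi_{j+1},\ldots,\xi_b)$ looks late. Lag $0$ is never resolved. For $M<b$ let $R$ be the largest unresolved lag in $\{0,\ldots,M\}$ and put
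\begin{equation}\label{Stat3}
p^{(3)}_{b,M}:=\frac{R+1}{M+1}.
\end{equation}
This statistic does not require $g$ to be monotone.
\end{description}

The three statistics are merged into one. Put
\[
p^{(4)}_{D,i}:=\max\Bigl\{p^{(3)}_{b,\lfloor b/2^i\rfloor},\ \bigl(p^{(2)}_{D,1}\bigr)^{1/(D-1)}\Bigr\}^D,
\]
where the second entry is omitted if $D=1$, and
\begin{equation}\label{Stat}
p_n:=1\wedge\min_D\ 4D(D+1)\min\Bigl\{p^{(1)}_D,\ p^{(2)}_{D,1},\ p^{(2)}_{D,D},\ \min_{i\ge1}2^ip^{(4)}_{D,i}\Bigr\}.
\end{equation}
Apart from the exceedance indicators, $p_n$ needs only $g$ and $m$.

The model of \citet{HKN} was made nonparametric by \citet{EHZ}. It was extended to a changing extreme value index by \citet{HZ}, to dependent stations by \citet{EFHNZ} and to mixing time series by \citet{BJ}. Outside extreme value theory, the closest work consists of the time-shift tests of \citet{Harris} and \citet{YS}, and of the negative results of \citet{PP} on autocorrelation robust trend tests. The present results differ from these in the following ways.
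\begin{itemize}
\item The level is guaranteed for every $n$, for all stationary sequences with the given memory, however long that memory is.
\item The lower bounds apply to all tests and match the behaviour of \eqref{Stat}. The effective number of degrees of freedom is thereby derived from the testing problem itself.
\item The shape of the trend matters. It decides whether anything can be detected when the memory exceeds the record.
\end{itemize}
Earlier approaches, and the ideas borrowed from them, are discussed in Appendix \ref{AppAlt}.

The paper is organized as follows. Section \ref{SecResults} states the results and Section \ref{SecExamples} illustrates them. The proofs are in Section \ref{SecProofs}.

\section{Results}\label{SecResults}

We begin with the level, for which no asymptotics is needed.

\begin{thm}\label{ThmLevel}
For all $n\ge2$ and $m\le\infty$ the statistic $p_n$ is a $p$-value for $\Hn_m$. For every function $g$ the statistic $p^{(3)}_{b,M}$ is a $p$-value for $\Hn_\infty$.
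\end{thm}

\begin{rem}
Exact independence at lag $m$ is not essential. For a stationary sequence let $\beta_m$ be the coefficient of absolute regularity between $(\xi_i)_{i\le0}$ and $(\xi_i)_{i>m}$. The joint law of $D$ blocks is within $(D-1)\beta_m$ of the product of its marginals in total variation \citep{Yu}. Hence $Q\{p_n\le\alpha\}\le\alpha+\lceil n/m\rceil^2\beta_m/2$. If $m$ is a fixed fraction of $n$, the test is thus asymptotically valid for every stationary absolutely regular sequence $(X_i)$, whatever the mixing rate and the threshold.
\end{rem}

For the power we let $n\to\infty$ and allow $u$, $c$, $m$ and the $F_s$ to depend on $n$. Write $P_{k,c}$ for the law of independent Bernoulli variables with means $q_i:=(k/n)\,w(i/n)$, $i=1,\ldots,n$.

\medskip\noindent{\sc Condition A}\quad We have $k=o(n)$, $c=O(1)$ and $T\to\infty$. The $X_i$ are independent and, uniformly in $i$,
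\[
1-F_{i/n}(u)=q_i\bigl(1+o(k^{-1/2})\bigr).
\]

The last relation is the usual second order strengthening of \eqref{Model}. It makes the law of the indicators asymptotically equal to $P_{k,c}$ (Appendix \ref{AppRel}).

Call $g$ \emph{shift-stable} on an interval if $g'=a_0+a_1g$ there, for some constants $a_0$ and $a_1$. Up to an affine change this means $g(s)=s$ or $g(s)=e^{a_1s}$. For such $g$ a shift in time changes only the parameters $k$ and $c$.

\medskip\noindent{\sc Condition B}\quad The function $g$ is twice continuously differentiable with $g'>0$ on $[0,1]$. Either it is shift-stable on $[0,1]$, or it is shift-stable on no interval $[0,\varepsilon]$.

\medskip\noindent The dichotomy in Condition B is automatic for analytic $g$. The main result is the following.

\begin{thm}\label{ThmMain}
Assume Conditions A and B, and let $\tilde p_n$ be any sequence of $p$-values for $\Hn_m$.
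\begin{enumerate}
\item Suppose that $\nu:=n/m\to\infty$ and $T^2/\nu\to\lambda\in[0,\infty]$. With $\Lambda$ as in \eqref{Student}, there are constants $0<K_1\le K_2<\infty$ such that
\[
\log(1/p_n)\ge\bigl(K_1+o_P(1)\bigr)\Lambda\qquad\text{and}\qquad
\log(1/\tilde p_n)\le\bigl(K_2+o_P(1)\bigr)\Lambda .
\]
If $\lambda=0$ or $\lambda=\infty$, then $K_1=K_2=1$.
\item Suppose that $n/m\to\tau\in[0,\infty)$ and that $\tau$ is not a positive integer. Put
\[
\nu:=\begin{cases}\lfloor\tau\rfloor,& g\text{ shift-stable},\\ \lfloor\tau\rfloor+1,&\text{otherwise}.\end{cases}
\]
Then $p_n=O_P(T^{-\nu})$. Conversely, with $\Theta_n:=\{(k',c'):k'/k,\,c'/c\in[\frac12,2]\}$,
\begin{equation}\label{LowerFew}
\lim_{x\downarrow0}\ \limsup_{n\to\infty}\ \inf_{(k',c')\in\Theta_n}P_{k',c'}\bigl\{\tilde p_n\le xT^{-\nu}\bigr\}=0 .
\end{equation}
If $g$ is not shift-stable, \eqref{LowerFew} holds with $\Theta_n$ replaced by the single point $(k,c)$.
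\end{enumerate}
\end{thm}

\begin{rem}
The bound $p_n=O_P(T^{-\nu})$ holds along every sequence of parameters, hence uniformly on $\Theta_n$. Its proof uses independence only through the relation $\max_{i\le n}|\sum_{l\le i}(\xi_l-q_l)|=O_P(\sqrt k)$. It therefore remains true for serially dependent alternatives with that property. The lower bounds in this section also hold for tests that use the observations $X_i$ themselves (Appendix \ref{AppRel}).
\end{rem}

\begin{cor}\label{CorTest}
Assume Conditions A and B and fix $\alpha\in(0,1)$. If $\limsup m/n<1$, or if $g$ is not shift-stable, then the test that rejects for $p_n\le\alpha$ has level $\alpha$ on $\Hn_m$ and power tending to one.
\end{cor}

In these cases a trend is detected as soon as $|c|\sqrt k\to\infty$, just as for independent data. Next we let the memory be unrestricted. Here the constant can be found too. Let $N$ be a standard normal variable with distribution function $\Phi$.

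\begin{thm}\label{ThmEnvelope}
Assume Condition A with $c\to c_0$, and write $w_0$ for the limit of $w$. Let $g$ be twice continuously differentiable, with $1,g,g'$ linearly independent on $[0,1]$, and put
\[
I:=\min_{a_0,a_1}\int_0^1(g'-a_0-a_1g)^2\,w_0\,ds .
\]
\begin{enumerate}
\item Let $L\in(0,1)$ be such that $1,g,g(\cdot+t)$ are linearly independent on $[0,1-t]$ for $0<t\le L$. Then
\[
|c|\sqrt{kI}\ p^{(3)}_{n,\lfloor Ln\rfloor}\ \xrightarrow{d}\ 2|N|/L .
\]
\item Let $\Theta_n^*:=\{(k',c'):|k'/k-1|+|c'/c-1|\le T^{-1/2}\}$. For any $p$-values $\tilde p_n$ for $\Hn_\infty$ and any $x>0$,
\[
\limsup_{n\to\infty}\ \inf_{(k',c')\in\Theta_n^*}P_{k',c'}\bigl\{|c|\sqrt{kI}\,\tilde p_n\le x\bigr\}\le2\Phi(x/2)-1 .
\]
\end{enumerate}
\end{thm}

Part 1 holds uniformly on $\Theta_n^*$, and every small $L$ is admissible in it. If every $L<1$ is admissible, as for any polynomial $g$ of degree at least two, the two parts meet as $L\uparrow1$. The local minimax power at a level $\alpha$ of order $1/T$ is then asymptotically
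\begin{equation}\label{Envelope}
2\Phi\bigl(\tfrac12\,\alpha\,|c|\sqrt{kI}\bigr)-1 .
\end{equation}

Finally we drop smoothness and monotonicity and consider one completely specified relative risk function. A sequence $k$ is called intermediate if $k\to\infty$ and $k=o(n)$.

\begin{thm}\label{ThmOnly}
Let $g$ be continuous and $c=1$.
\begin{enumerate}
\item If $g$ is not affine, there are $p$-values for $\Hn_\infty$ that tend to zero in $P_{k,1}$-probability for every intermediate sequence $k$.
\item If $g$ is affine, then for any $p$-values $\tilde p_n$ for $\Hn_\infty$ and any $\alpha>0$ there is an intermediate sequence $k$ with $\limsup_nP_{k,1}\{\tilde p_n\le\alpha\}\le\alpha$.
\end{enumerate}
\end{thm}

\section{Examples}\label{SecExamples}

\subsection{A record of ninety years}

The rainfall series in \citet{HKN} cover 90 years. For a record of that length, Theorem \ref{ThmMain} gives the following orders for the best possible $p$-value as $T$ grows.
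\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
Memory & 20 years & 40 years & 60 years & unrestricted\\ \hline
$g$ linear or exponential & $T^{-4}$ & $T^{-2}$ & $T^{-1}$ & $1$\\
other $g$ in Condition B & $T^{-5}$ & $T^{-3}$ & $T^{-2}$ & $T^{-1}$\\ \hline
\end{tabular}
\end{center}
With a memory of 60 years the record contains only two independent blocks, so a permutation of blocks cannot give a $p$-value below $1/2$. Nevertheless a log-linear trend is detected consistently.

\subsection{An accelerating trend}

Take $g(s)=s^2$, $c\to0$ and unrestricted memory. Then $I=1/48$ and $T^2\sim4c^2k/45$. By Theorem \ref{ThmEnvelope} the best $p$-value behaves like $16|N|/(\sqrt{15}\,T)$. According to the approximation \eqref{Envelope}, power $1/2$ at level $0.05$ requires $T\approx56$. For independent data $T\approx2$ is enough.

\subsection{Discussion}

Memory costs nothing to first order as long as $T^2=o(n/m)$. When $T^2$ is much larger than $n/m$, each stretch of length $m$ contributes one degree of freedom and the evidence $\log(1/p)$ grows only logarithmically in the number of exceedances. A shift-stable trend loses one degree of freedom, because it cannot be told from a shifted copy of itself with other parameters.

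Some questions remain open. For $0<\lambda<\infty$ we have determined $\log(1/p)$ only up to a constant factor. Positive integer values of $\tau$ are not covered. The constants in \eqref{Stat} have not been tuned for moderate samples. Note also that $\Hn_m$ requires the indicators to be exactly stationary, so it does not include tails that are only asymptotically equal.

\section{Proofs}\label{SecProofs}

By Appendix \ref{AppRel} we may work under $P_{k,c}$ whenever Condition A is assumed, and $T^2\asymp c^2k$. In particular $k\to\infty$ and $k^{-1/2}=o(|c|)$. The letter $C$ denotes positive constants that do not depend on $n$ and may change from line to line.

\subsubsection*{Proof of validity (Theorem \ref{ThmLevel})}

\emph{Statistic (i).} Under $\Hn_m$ the $N_j$ are exchangeable. Let $\mathcal F_j$ be generated by the multiset $\{N_1,\ldots,N_j\}$ and by $N_{j+1},\ldots,N_D$. Given $\mathcal F_j$, the count $N_j$ is a uniform draw from that multiset, so the $j$-th factor in \eqref{Stat1} has conditional mean one. The factors with larger index are $\mathcal F_j$-measurable. Conditioning on $\mathcal F_1\supset\mathcal F_2\supset\cdots$ in turn gives $E(\mathcal E(z)\mid\mathcal F_D)=1$. The Cauchy scale is $\mathcal F_D$-measurable. Hence $E(1/p^{(1)}_D)=1$ and Markov's inequality applies.

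\emph{Statistic (ii).} Condition on the pilot blocks, which fixes the function $d$. The other blocks are still independent. By stationarity all the variables $d(S(x_j+t))$ belonging to them have the law of a single variable $V$. The integers $x_j+t$, $0\le t\le h$, are distinct. Therefore, for every integer $r\ge0$,
\[
(h+1)\sum_jQ\{R_j\le r\}\le\sum_j\sum_{t=0}^hQ\{|V-x_j-t|\le r\}\le2r+1 .
\]
By independence and a union bound over the sets of $l$ blocks,
\[
Q\{R_{(l)}\le r\}\le\frac1{l!}\Bigl(\sum_jQ\{R_j\le r\}\Bigr)^l\le\frac1{l!}\Bigl(\frac{2r+1}{h+1}\Bigr)^l .
\]
There are fewer than $D$ values of $l$. So $p^{(2)}_{D,J}$ is a $p$-value, even conditionally on the pilots.

\emph{Statistic (iii).} Fix $r\le M$ and compute $R$ in each of the windows $(\xi_{t+1},\ldots,\xi_{t+b})$, $t=0,\ldots,M$, of the stationary sequence. Suppose that two windows $t<t'$ with $t'-t>r$ both have $R\le r$. Both resolve the lag $t'-t$. Their common part then looks late, by the first window, and early, by the second, which is impossible. So at most $r+1$ of the windows have $R\le r$. Taking expectations gives $(M+1)Q\{R\le r\}\le r+1$.

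Since $p^{(3)}$ depends on $B_1$ only, conditioning on $B_1$ gives $Q\{p^{(4)}_{D,i}\le y^D\}\le y\cdot y^{D-1}$. Bonferroni's inequality now applies to \eqref{Stat}. \qed

\subsubsection*{Proof of the upper bounds}

We study the three statistics in turn.

\begin{lem}\label{Lem1}
Assume the setting of Theorem \ref{ThmMain}.1 with $\lambda<\infty$. Then $\log(1/p_n)\ge(K+o_P(1))T^2/2$ for some $K>0$, and $K=1$ if $\lambda=0$.
\end{lem}

\begin{proof}
If $\lambda=0$, take $D=\lfloor\min(T^3,T\sqrt\nu)\rfloor$ and $\varepsilon=1$. Then $T^2/D\to0$, $D=o(\nu)$ and $Db/n\to1$. If $\lambda>0$, take $D=\lfloor\nu/2\rfloor$ and a small $\varepsilon>0$, to be chosen later. In both cases $\lambda_D:=T^2/D$ is bounded, $x_j/n-j/D\to0$ uniformly in $j$, and $\kappa:=kb/n\asymp k/D$. The constants below do not depend on $\varepsilon$.

Fix $z\in[\varepsilon c,\varepsilon c+k^{-1/2}]$; all estimates are uniform in $z$. Put
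\[
\mu_j:=EN_j,\quad\bar\mu_j:=\frac1j\sum_{i\le j}\mu_i,\quad v_j:=\log\rho_j(z),\quad\theta_j:=(e^{v_j}-1)\bar\mu_j,\quad U_{ij}:=e^{v_jN_i-\theta_j}-1 .
\]
Then $\mu_j\asymp\kappa$, $|\mu_i-\bar\mu_j|\le C|c|\kappa$ and $|v_j|\le C\varepsilon|c|$. Apply $\log x\le\theta_j+xe^{-\theta_j}-1$ to the denominators in \eqref{Stat1}. This gives
\[
\log\mathcal E(z)\ge W:=\sum_{j=1}^D\Bigl(v_jN_j-\theta_j-\frac1j\sum_{i\le j}U_{ij}\Bigr).
\]
For sums of independent Bernoulli variables $Ee^{vN_i}\le\exp\{(e^v-1)\mu_i\}$. Hence
\[
EU_{ij}\le\exp\{(e^{v_j}-1)(\mu_i-\bar\mu_j)\}-1 .
\]
The exponents are $O(\varepsilon\lambda_D)$ and average to zero over $i\le j$. So $j^{-1}\sum_{i\le j}EU_{ij}\le C\varepsilon^2\lambda_D^2$ and
\begin{equation}\label{MeanW}
EW\ge H-C\varepsilon^2\lambda_DT^2,\qquad H:=\sum_j\bigl(v_j\mu_j-(e^{v_j}-1)\bar\mu_j\bigr).
\end{equation}
Similarly $E(1+U_{ij})^2\le1+C\lambda_D$, while $EU_{ij}\ge v_j\mu_i-\theta_j\ge-C\lambda_D$. Thus $EU_{ij}^2\le C\lambda_D$. Up to a constant, $W$ is the sum over $i$ of the independent variables $v_iN_i-\sum_{j\ge i}U_{ij}/j$. Consequently
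\[
\Var W\le C\lambda_D\sum_{i=1}^D\bigl(1+\log(D/i)\bigr)^2\le CT^2 .
\]

Let $\lambda=0$. The $j$-th term of $H$ is maximal at $e^{v_j}=\mu_j/\bar\mu_j=\rho_j(c)$, and $\rho_j(z)-\rho_j(c)=O(k^{-1/2})$. So $H=\sum_j\phi(\mu_j,\bar\mu_j)+O(1)$, where $\phi(x,y):=x\log(x/y)-x+y$. Put $\bar w(s):=s^{-1}\int_0^sw$. Uniformly for $s\in((j-1)/D,j/D]$ we have $\mu_j/\kappa=w(s)+o(c)$ and $\bar\mu_j/\kappa=\bar w(s)+o(c)$. The function $\phi$ is homogeneous, and its gradient at these arguments is $O(c)$. Hence
\[
H=k\int_0^1\phi(w,\bar w)\,ds+o(T^2).
\]
The derivative of $s\bar w\log\bar w$ is $w\log\bar w+w-\bar w$, and $\bar w(1)=1$. Therefore $\int\phi(w,\bar w)=\int w\log w$ and $EW\ge(1+o(1))T^2/2$.

Let $\lambda>0$. Then $H\ge\sum_jv_j(\mu_j-\bar\mu_j)-C\varepsilon^2T^2$. Since $g'>0$, all terms of the sum are nonnegative, and those with $j\ge D/2$ are at least $\varepsilon c^2\kappa/C$. By \eqref{MeanW}, $EW\ge KT^2/2$ for some $K>0$ if $\varepsilon$ is small.

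In both cases, for every $K'<K$, the probability of $\log\mathcal E(z)\ge K'T^2/2$ tends to one uniformly in $z$. By Fubini's theorem, with probability tending to one this inequality holds on at least half of the interval of $z$-values. Since $\sum_jN_j$ is of exact order $k$ in probability, the Cauchy mass of that half is at least $1/(CT^2)$ with probability tending to one. This factor and the weight $4D(D+1)$ cost only $O(\log T)$.
\end{proof}

\begin{lem}\label{Lem2}
Assume Conditions A and B.
\begin{enumerate}
\item If $D\ge2$ is fixed and $b\asymp n$, then $p^{(2)}_{D,1}=O_P(T^{-(D-1)})$.
\item If $\nu=n/m\to\infty$ and $T^2/\nu\to\infty$, then $\log(1/p_n)\ge(1+o_P(1))\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
In case 1 take $J=1$. In case 2 fix a small $\varepsilon>0$ and take $J=D=\lfloor(1-\varepsilon)\nu\rfloor$. Then $m\to\infty$, because $T^2=o(n)$, and $h\asymp m$. In both cases put $\kappa:=kh/n$ and $x':=x_J+h$. We have $ES(x)\asymp\kappa$, $c^2\kappa\to\infty$ and $x'\asymp n$. By Doob's inequality the variables
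\[
Y_j:=\kappa^{-1/2}\max_{0\le t\le h}|S(x_j+t)-ES(x_j+t)|
\]
satisfy $EY_j^2\le C$.

The derivative of $\log\{G_z(x')/G_z(0)\}$ in $z$ is the difference of weighted means of $g_i$ over $(x',x'+h]$ and over $(0,h]$. For bounded $z$ the weights are comparable to uniform ones, so the derivative is at least $x'/(Cn)$. The logarithm equals $\log\{ES(x')/ES(0)\}$ at $z=c$ and $\log\{S(x')/S(0)\}$ at $z=\hat c$. It follows that
\[
\hat c-c=O_P(\kappa^{-1/2})=o_P(|c|),\qquad\max_x|\hat aG_{\hat c}(x)-ES(x)|=O_P(\kappa^{1/2}).
\]
Moreover, since $g'>0$, with probability tending to one $\hat aG_{\hat c}(x)$ is monotone in $x$, with increments at least $|c|\kappa/(Cn)$ in absolute value. By the definition of $d$ and the triangle inequality,
\[
|d(S(x))-x|\le\frac{Cn}{|c|\kappa}\,|S(x)-\hat aG_{\hat c}(x)| .
\]
So there is one variable $Y_0=O_P(1)$ such that, with probability tending to one, all blocks other than the pilots satisfy
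\begin{equation}\label{DateErr}
\frac{2R_j+1}{h+1}\le\frac{Cn}{h\,|c|\sqrt\kappa}\,(Y_j+Y_0).
\end{equation}

In case 1 the right-hand side is $O_P(1/T)$, and we take $l=D-1$ in \eqref{Stat2}. In case 2 take $l=\lfloor(1-\varepsilon)D\rfloor$. The square of the $l$-th smallest of the $Y_j$ is at most $2\sum_jY_j^2/(\varepsilon D)=O_P(1)$. The factor in \eqref{DateErr} is of order $l\,(T^2/\nu)^{-1/2}$. Since $l!\ge(l/e)^l$, we obtain
\[
\log(1/p_n)\ge l\bigl(\tfrac12\log(T^2/\nu)-O_P(1)\bigr)-O(\log D).
\]
Finally $l\sim(1-\varepsilon)^2\nu$, and $\varepsilon$ is arbitrary.
\end{proof}

\begin{lem}\label{Lem3}
Assume Condition A, let $g$ be twice continuously differentiable, and let $b/n\to b_0$ and $M/n\to L\in(0,b_0)$. Suppose that $1,g,g'$ are linearly independent on $[0,b_0]$. Suppose also that $1,g,g(\cdot+t)$ are linearly independent on $[0,b_0-t]$ for $0<t\le L$; this is automatic for small $L$. Then $R/n=O_P(1/T)$. If moreover $b=n$ and $c\to c_0$, then $|c|\sqrt{kI}\,R/n\xrightarrow{d}2|N|$.
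\end{lem}

\begin{proof}
For $0\le j\le M$ associate with $t=j/n$ the index set $\mathcal J_t:=\{1,\ldots,b-j\}$, and with $t=-j/n$ the set $\mathcal J_t:=\{j+1,\ldots,b\}$. Let $\hat\pi_t$ and $\pi_t$ be the probability measures on $\{i/n:i\in\mathcal J_t\}$ with weights proportional to $\xi_i$ and to $q_i$. By Kolmogorov's inequality all $\hat\pi_t$ are defined with probability tending to one, and the largest Kolmogorov distance $\delta$ between $\hat\pi_t$ and $\pi_t$ is $O_P(k^{-1/2})$. Put
\[
g^t:=g(\cdot+t),\qquad f^t:=(g^t-g)/t,\qquad f^0:=g',\qquad\Gamma_t(f):=\hat\pi_t(f)-\log\pi_t(e^f).
\]
Note that $(c+z)g^t-cg=zg^t+ctf^t$. Subtracting the log-likelihood of the true exponent $cg$ from both suprema in (iii), we see that lag $j\ge1$ is resolved if and only if
\[
\Delta_t:=\sup_z\Gamma_t(zg^t+ctf^t)-\sup_z\Gamma_t(zg)<0\qquad\text{for both }t=\pm j/n .
\]

Consider the covariance matrix of $(g^t,f^t)$ under the uniform law on $[0,b_0]\cap[-t,b_0-t]$. It is continuous in $t$, also at $0$, and in $b_0$. The independence assumptions say that it is positive definite for $|t|\le L$. Continuity at $0$ proves the claim about small $L$. Since $c$ is bounded, the smallest eigenvalue of the covariance matrix under $\pi_t$ is bounded away from zero, uniformly in $t$, for large $n$.

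Let $f=y_1g^t+y_2f^t$. The function $y\mapsto\log\pi_t(e^f)-\pi_t(f)$ is convex, vanishes at $0$, and is at least $|y|^2/C$ for $|y|\le1$. The derivatives of $g^t$ and $f^t$ are uniformly bounded, so integration by parts gives $|(\hat\pi_t-\pi_t)(f)|\le C\delta|y|$. Hence
\begin{equation}\label{GammaBound}
\Gamma_t(y_1g^t+y_2f^t)\le C\delta|y|-C^{-1}\min(|y|^2,|y|).
\end{equation}
If $2C^2\delta\le\min(1,|ct|)$, the first supremum in $\Delta_t$ is negative by \eqref{GammaBound}, and the second is always nonnegative. So $R/n=O_P(k^{-1/2}/|c|)=O_P(1/T)$.

Now let $b=n$ and $c\to c_0$. By the first part we need only consider $t=v/(c\sqrt k)$ with $|v|\le H$, for fixed $H$. Then $t\to0$ uniformly. Write $Z_n:=\sqrt k(\hat\pi_0-\pi_0)$. For a fixed continuous function $f$,
\[
\sqrt k(\hat\pi_t-\pi_t)(f)=\frac{\sqrt k}{\sum_{\mathcal J_t}\xi_i}\sum_{i\in\mathcal J_t}(\xi_i-q_i)\bigl(f(i/n)-\pi_t(f)\bigr)=Z_n(f)+o_P(1)
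\]
uniformly in $t$, by Kolmogorov's inequality for the $o(n)$ omitted indices. The derivatives of $g^t-g$ and $f^t-g'$ tend to zero uniformly. Therefore, uniformly in $v$ and in bounded $y$,
\[
k\,\Gamma_t\bigl(k^{-1/2}(y_1g^t+y_2f^t)\bigr)=Z_n(y_1g+y_2g')-\tfrac12\Var_{w_0}(y_1g+y_2g')+o_P(1).
\]
By \eqref{GammaBound} and $g=g^t-tf^t$, both suprema in $\Delta_t$ may be restricted to $z=O_P(k^{-1/2})$. Let $g^\perp$ be the residual of $g'$ after projection on $1$ and $g$ in $L^2(w_0\,ds)$. Maximizing the two quadratic functions gives
\[
k\Delta_t=vZ_n(g^\perp)-\tfrac12v^2I+o_P(1).
\]
The maximum over the two signs of $t$ is $\frac12I|v|(\zeta_n-|v|)+o_P(1)$, where $\zeta_n:=2|Z_n(g^\perp)|/I$. By Lindeberg's theorem $Z_n(g^\perp)\xrightarrow{d}\sqrt I\,N$, so $\zeta_n$ is bounded away from $0$ and $\infty$ in probability. The grid of $v$-values has mesh $|c|\sqrt k/n\to0$. Hence $|c|\sqrt k\,R/n=\zeta_n+o_P(1)$, and the result follows.
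\end{proof}

Lemmas \ref{Lem1} and \ref{Lem2}.2 give the assertion about $p_n$ in Theorem \ref{ThmMain}.1, because $\Lambda\asymp T^2$ for $\lambda<\infty$ and $\Lambda\sim T^2/2$ for $\lambda=0$.

For Theorem \ref{ThmMain}.2 take $D=\lfloor\tau\rfloor+1$. Then $b/n$ has a positive limit. Lemma \ref{Lem2}.1 gives $p_n=O_P(T^{-(D-1)})$, a bound that is trivial for $D=1$. If $g$ is not shift-stable, Lemma \ref{Lem3} applies with $M=\lfloor b/2^i\rfloor$ for a large fixed $i$. Hence $p^{(4)}_{D,i}=O_P(T^{-D})$.

Corollary \ref{CorTest} follows from Lemma \ref{Lem2}.1 with $D=2$ and from Lemma \ref{Lem3} with $D=1$. Theorem \ref{ThmEnvelope}.1 is the last assertion of Lemma \ref{Lem3}. \qed

\subsubsection*{Proof of the lower bounds in Theorem \ref{ThmMain}}

First let $\lambda<\infty$ in part 1. Let $Q$ be the law of i.i.d.\ Bernoulli variables with mean $k/n$. By Lemma \ref{LemBern} in Appendix \ref{AppAux}, $\log(dP_{k,c}/dQ)$ has mean $(1+o(1))T^2/2$ and variance $O(T^2)$ under $P_{k,c}$. For every $y$,
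\[
P_{k,c}\{\tilde p_n\le\alpha\}\le P_{k,c}\{\log(dP_{k,c}/dQ)>y\}+e^y\alpha .
\]
Hence $\log(1/\tilde p_n)\le(1+o_P(1))T^2/2$, as required.

In the remaining cases we construct a stationary $m$-dependent sequence that occasionally assembles the trend from $D$ independent pieces. We may replace $m$ by $\min(m,2n)$, since this makes $\Hn_m$ smaller. Choose positive integers $a$, $a'$ and $D$ as follows.
\begin{itemize}
\item In part 1 with $\lambda=\infty$: $a=\lfloor(1-\varepsilon)m\rfloor$, $a'=m-a$ and $D=\lceil n/a\rceil$, for a small fixed $\varepsilon>0$.
\item In part 2: $D=\lfloor\tau\rfloor+1$, $a=\lceil n/D\rceil$ and $a'=\min(a,m-a)$.
\end{itemize}
In both cases $D=o(T^2)$ and, for large $n$,
\[
a'\le a,\qquad a+a'\le m,\qquad a'\asymp m,\qquad(D-1)a<n\le Da .
\]
Extend $g$ to a Lipschitz function on $[-2,4]$, using its own formula if it is shift-stable. Extend $w$ accordingly.

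At every time $t\in\mathbb Z$, independently, a piece starts with probability $1/m$ and receives a label $V_t$ that is uniform on $\{-2n,\ldots,2n\}$. Given the starts and the labels, the $\xi_i$ are independent. If $t$ is the last start in $(i-m,i]$, then $\xi_i$ is Bernoulli with mean
\[
\frac kn\,w\Bigl(\frac{V_t+i-t}{n}\Bigr).
\]
If there is no such start, $\xi_i=0$. Thus $\xi_i$ is a fixed function of i.i.d.\ variables attached to the times $i-m+1,\ldots,i$. The resulting law $Q$ belongs to $\Hn_m$.

Put $r:=\lceil n\sqrt D/T\rceil$, so that $r\sim n\sqrt D/T$ and $r=o(n)$. For an integer $y$ with $|y|\le n/2$ let $\mathcal G_y$ be the event that
\begin{itemize}
\item each of the intervals $((j-1)a-a',(j-1)a]$, $j=1,\ldots,D$, contains exactly one start $t_j$;
\item there are no other starts in $(-a',Da]$;
\item $|V_{t_j}-t_j-y|\le r$ for all $j$.
\end{itemize}
Since $Da+a'\le Dm$,
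\[
Q(\mathcal G_y)\ge\Bigl(\frac{a'}m\Bigr)^D\Bigl(1-\frac1m\Bigr)^{Dm}\Bigl(\frac{2r+1}{4n+1}\Bigr)^D\ge\Bigl(\frac{\sqrt D}{CT}\Bigr)^D .
\]
On $\mathcal G_y$ the pieces cover $\{1,\ldots,n\}$, because $a+a'\le m$. Given the starts and the labels, $\xi_i$ then has mean $(k/n)w((i+y+r_i)/n)$ for some $|r_i|\le r$. Let $P^y$ be the product law with means $(k/n)w((i+y)/n)$. The logarithms of the two sets of means differ by at most $C|c|r/n$, and $k(cr/n)^2\le CD$. So \eqref{Change} gives, for every $\eta\in(0,1)$ and every event $A$ determined by $\xi_1,\ldots,\xi_n$ and the randomization of the test,
\begin{equation}\label{Mimic}
Q(A\cap\mathcal G_y)\ge\Bigl(\frac{\sqrt D}{C_\eta T}\Bigr)^D\bigl(P^y(A)-\eta\bigr).
\end{equation}

Take $A=\{\tilde p_n\le\alpha\}$ and $y=0$. Since $Q(A)\le\alpha$,
\[
P_{k,c}\{\tilde p_n\le\alpha\}\le\eta+\alpha\bigl(C_\eta T/\sqrt D\bigr)^D .
\]
In part 1 this gives $\log(1/\tilde p_n)\le D\{\frac12\log(T^2/\nu)+O_P(1)\}$ with $D\sim\nu/(1-\varepsilon)$, and $\varepsilon$ is arbitrary. In part 2 it proves \eqref{LowerFew} when $g$ is not shift-stable.

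Finally let $g$ be shift-stable in part 2. Then $P^y=P_{k',c'}$, where $c'=ce^{a_1y/n}$ and $k'=k\int_0^1w(s+y/n)\,ds$. There is an $\varepsilon_0\in(0,\frac12)$ such that $(k',c')\in\Theta_n$ for $|y|\le\varepsilon_0n$. That range contains at least $T/C$ multiples $y$ of $2r+1$, and the corresponding events $\mathcal G_y$ are disjoint. Summing \eqref{Mimic} over them gives
\[
\inf_{(k',c')\in\Theta_n}P_{k',c'}\{\tilde p_n\le\alpha\}\le\eta+C_\eta\,\alpha\,T^{D-1}.
\]
This is \eqref{LowerFew} with $\nu=D-1$. \qed

\subsubsection*{Proof of the power envelope (Theorem \ref{ThmEnvelope}.2)}

Let $\zeta_1,\ldots,\zeta_{n'}$, $n'\ge n$, be any random zeros and ones. Concatenate independent copies of this vector and shift the result by an independent variable that is uniform on $\{0,\ldots,n'-1\}$. This gives a stationary sequence. Hence every $p$-value $\tilde p_n$ for $\Hn_\infty$ satisfies
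\begin{equation}\label{Windows}
\sum_{t=0}^{n'-n}P\{\tilde p_n(\zeta_{t+1},\ldots,\zeta_{t+n})\le\alpha\}\le\alpha n' .
\end{equation}

Extend $g$ to a twice continuously differentiable function on $\mathbb R$ and put $f:=(1,g,g')^\top$. For $\theta\in\mathbb R^3$ let $P_\theta$ be the product law with means $q_i\exp\{\theta^\top f(i/n)/\sqrt k\}$. Write
\[
\psi_n(\theta):=P_\theta\{\tilde p_n\le\alpha_n\},\qquad\alpha_n:=x/(|c|\sqrt{kI}).
\]
For fixed $\theta_1,\theta_2$ and large $n$, the law $P_{(\theta_1,\theta_2,0)}$ equals $P_{k',c'}$ for some $(k',c')\in\Theta_n^*$. By Lemma \ref{LemBern} the $\psi_n$ are uniformly Lipschitz on compact sets. Every subsequence thus has a further subsequence along which $\psi_n\to\psi$ locally uniformly. It suffices to bound $\inf\psi(\theta_1,\theta_2,0)$.

Lemma \ref{LemBern} and Lindeberg's theorem show that the family $(P_\theta)$ is locally asymptotically normal, with information matrix $\Sigma:=\int ff^\top w_0\,ds$. For such a family a pointwise limit of power functions is a power function in the Gaussian limit experiment \citep[Theorems 9.4 and 15.1]{vdV}. That is, $\psi(\theta)=E\varphi(\theta+Z)$ for some measurable $\varphi$ with values in $[0,1]$, where $Z\sim N(0,\Sigma^{-1})$. Note that $\Var Z_3=1/I$.

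Fix $\theta_1$, $\theta_2$ and $H$, and put $r:=\lfloor Hn/(|c|\sqrt k)\rfloor=o(n)$. Apply \eqref{Windows} to independent variables with means
\[
\frac kn\,w(i/n)\exp\{(\theta_1+\theta_2g(i/n))/\sqrt k\},\qquad 1-r\le i\le n+r .
\]
Consider the window shifted by $t$, $|t|\le r$, and put $v=c\sqrt k\,t/n$. By Taylor's formula the logarithms of its means differ from those of $P_{(\theta_1,\theta_2,v)}$ by $o(k^{-1/2})$, uniformly. By Lemma \ref{LemBern} the two laws are within $o(1)$ in total variation. Multiplying \eqref{Windows} by $|c|\sqrt k/n$, and letting first $n$ and then $H$ tend to infinity, we find
\begin{equation}\label{Area}
\int_{-\infty}^\infty\psi(\theta_1,\theta_2,v)\,dv\le x/\sqrt I\qquad\text{for all }\theta_1,\theta_2 .
\end{equation}

Let $\bar\psi(v)$ be the average of $\psi(\theta_1,\theta_2,v)$ over independent $N(0,\sigma^2)$ values of $\theta_1$ and $\theta_2$. This is a power function in a Gaussian shift model with parameter $v$ and information
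\[
I_\sigma=1/\Var(Z_3\mid Z_1+\theta_1,\,Z_2+\theta_2).
\]
As $\sigma\to\infty$, $I_\sigma\to I$. By sufficiency $\bar\psi(v)=E\bar\varphi(v+N/\sqrt{I_\sigma})$ for some $0\le\bar\varphi\le1$, and by \eqref{Area} $\int\bar\varphi=\int\bar\psi\le x/\sqrt I$. Under this constraint $\bar\psi(0)$ is largest when $\bar\varphi$ is the indicator of a centred interval. Therefore
\[
\inf_{\theta_1,\theta_2}\psi(\theta_1,\theta_2,0)\le\bar\psi(0)\le2\Phi\bigl(\tfrac x2\sqrt{I_\sigma/I}\bigr)-1 .
\]
Letting $\sigma\to\infty$ completes the proof. \qed

\subsubsection*{Proof of Theorem \ref{ThmOnly}}

If $g(\cdot+t)-g$ is constant on $[0,1-t]$, then $g$ agrees with an affine function at the multiples of $t$. If this happens for arbitrarily small $t$, then $g$ is affine by uniform continuity. So in part 1 there is an $L\in(0,1)$ such that it happens for no $t\in(0,L]$.

Use $p^{(3)}_{n,\lfloor Ln\rfloor}$ with the supremum over $z$ replaced by the value at $z=1$. The proof of validity is unchanged. In the notation of Lemma \ref{Lem3}, lag $j$ is resolved if $\Gamma_t(g^t-g)<0$ for $t=\pm j/n$. The functions $g^t-g$ are equicontinuous and $\delta=o_P(1)$. Hence $-\Gamma_t(g^t-g)$ converges in probability, uniformly in $|t|\le L$, to the Kullback--Leibler divergence between the densities proportional to $e^g$ and to $e^{g^t}$ on $[0,1]\cap[-t,1-t]$. This divergence is continuous in $t$ and positive for $0<|t|\le L$. Thus $R/n\to0$ in probability.

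In part 2 let $g$ have slope $a$, extend $w$ by its formula, and put $H:=\lfloor\sqrt{\log n}\rfloor$. Apply \eqref{Windows} with $n'=(H+1)n$ to independent variables with means $n^{-1/2}w(i/n)$. Window $t$ has exactly the law $P_{k_t,1}$, with $k_t=\sqrt n\,e^{at/n}=n^{1/2+o(1)}$ uniformly in $t$. For at least one $t$ the rejection probability is at most $\alpha(H+1)/H$. \qed

\appendix

\section{Proofs concerning Condition A}\label{AppRel}

\underline{The order of $T$.} Put $K(z):=\log\int_0^1e^{zg}$. Then $\int w\log w=\int_0^czK''(z)\,dz$. For non-constant continuous $g$ the function $K''$ is continuous and positive. So $T^2\asymp c^2k$ for bounded $c$.

\medskip\noindent\underline{Reduction to $P_{k,c}$.} Under Condition A, Lemma \ref{LemBern} applies with $\max_i|\varepsilon_i|=o(k^{-1/2})$. The total variation distance between the law of $(\xi_1,\ldots,\xi_n)$ and $P_{k,c}$ therefore tends to zero.

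\medskip\noindent\underline{Tests that use all observations.} Let $F$ be any continuous distribution function and let $1-F(u)=k/n$. Given the indicators, draw the $X_i$ independently: from $F$ conditioned on $(u,\infty)$ if $\xi_i=1$, and from $F$ conditioned on $(-\infty,u]$ otherwise. If the indicators have law $P_{k',c'}$, the $X_i$ are independent and their tails are exactly proportional above $u$, as in \eqref{Model} with parameter $c'$. If the indicators satisfy $\Hn_m$, the sequence $(X_i)$ is stationary with memory $m$, and its tail is a multiple of $1-F$. A valid $p$-value based on the $X_i$ thus yields a randomized $p$-value for $\Hn_m$ with the same distribution under these alternatives. So the lower bounds apply to it, whatever the extreme value index of $F$.

\section{Sketch of alternative approaches}\label{AppAlt}

Serial dependence in trend testing has been handled in four ways.

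\medskip\noindent\textbf{1.} \underline{Limit theorems.} \citet{BJ} prove a functional limit theorem for the estimated integral of $w$, and calibrate tests by a bootstrap or by self-normalization. They assume regular variation of the standardized series, absolute regularity and moment bounds on clusters, and their blocks are negligible in length compared with $n$. Their tests need no covariate $g$ and allow tails that are only asymptotically equal, so in those respects they are more general than ours. \citet{RT} give asymptotically valid permutation tests for a monotone trend under mixing. For Gaussian regression, \citet{PP} show that many autocorrelation robust trend tests have size one, for every critical value, already over autoregressions of order two.

\medskip\noindent\textbf{2.} \underline{Effective sample size.} In climatology a trend is often referred to Student's distribution with a reduced number of degrees of freedom, derived from a fitted autoregression \citep{Santer}. Theorem \ref{ThmMain} shows that a law of Student's form also describes the limit of what is possible without a model. Note that our $T$ is standardized as for independent data, and that the theorem does not justify the use of Student's critical values.

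\medskip\noindent\textbf{3.} \underline{A few long blocks.} \citet{IM} and \citet{CRS} work with a fixed number of nearly independent groups. They need the group statistics to be asymptotically normal or symmetric. Without such an assumption one can still permute $D$ blocks, but the $p$-value is then at least $1/D!$. Statistic (ii) passes this barrier by using stationarity within the blocks.

\medskip\noindent\textbf{4.} \underline{Time shifts.} \citet{Harris} and \citet{YS} test the independence of two series, one of them stationary, by ranking a score among its shifted versions. \citet{YZ} build a consistent test from this for certain ergodic pairs. The proof of validity of (iii) follows Harris's device of counting how many nearby windows can reject at once. Random shifts of a concatenated sequence, as in \eqref{Windows}, also occur in his example of sharpness. Related restrictions that stationarity puts on random locations are studied by \citet{SS}. Our statistic compares windows in pairs, on their whole overlap, and records the largest unresolved lag. This is what gives the constant in Theorem \ref{ThmEnvelope}.

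\section{An auxiliary result}\label{AppAux}

\begin{lem}\label{LemBern}
Let $P$ and $Q$ be the laws of independent Bernoulli variables $\xi_1,\ldots,\xi_n$ with means $q_i$ and $q_ie^{\varepsilon_i}$, all in $(0,\frac12]$, where $\max_i|\varepsilon_i|\le C_0$. Put $V:=\sum q_i\varepsilon_i^2$ and $\ell:=\log(dP/dQ)$. Then, with constants depending only on $C_0$ and with non-random $O$-terms,
\[
E_P\ell=\sum_iq_i(e^{\varepsilon_i}-1-\varepsilon_i)+O\Bigl(\sum_iq_i^2\varepsilon_i^2\Bigr),\qquad
\ell-E_P\ell=-\sum_i(\xi_i-q_i)\,\varepsilon_i\bigl(1+O(q_i)\bigr).
\]
The total variation distance between $P$ and $Q$ is at most $C\sqrt V$. For every $\eta\in(0,1)$ and every event $A$, possibly involving an independent randomization,
\begin{equation}\label{Change}
P(A)\le\eta+e^{C_\eta(1+V)}\,Q(A).
\end{equation}
\end{lem}

\begin{proof}
We have $\ell=\sum_i\{-\xi_i\varepsilon_i+(1-\xi_i)r_i\}$, where $r_i:=\log\{(1-q_i)/(1-q_ie^{\varepsilon_i})\}$. Expanding the logarithm gives $(1-q_i)r_i=q_i(e^{\varepsilon_i}-1)+O(q_i^2\varepsilon_i^2)$, and both formulas follow. In particular the mean and the variance of $\ell$ under $P$ are at most $CV$. Pinsker's inequality gives the bound on total variation. Finally $P(A)\le P\{\ell>y\}+e^yQ(A)$ for every $y$. Chebyshev's inequality with $y=CV+\sqrt{CV/\eta}$ gives \eqref{Change}.
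\end{proof}

\begin{thebibliography}{99}

\bibitem[B\"ucher and Jennessen(2024)]{BJ}
B\"ucher, A. and Jennessen, T. (2024). Statistics for heteroscedastic time series extremes. \emph{Bernoulli}, 30:46--71.

\bibitem[Canay et~al.(2017)]{CRS}
Canay, I.~A., Romano, J.~P. and Shaikh, A.~M. (2017). Randomization tests under an approximate symmetry assumption. \emph{Econometrica}, 85:1013--1030.

\bibitem[Cohn and Lins(2005)]{CL}
Cohn, T.~A. and Lins, H.~F. (2005). Nature's style: naturally trendy. \emph{Geophys. Res. Lett.}, 32:L23402.

\bibitem[Cox(1972)]{Cox}
Cox, D.~R. (1972). Regression models and life-tables. \emph{J. R. Stat. Soc. B}, 34:187--220.

\bibitem[de~Haan et~al.(2015)]{HKN}
de~Haan, L., Klein~Tank, A. and Neves, C. (2015). On tail trend detection: modeling relative risk. \emph{Extremes}, 18:141--178. arXiv:1106.4149.

\bibitem[de~Haan and Zhou(2021)]{HZ}
de~Haan, L. and Zhou, C. (2021). Trends in extreme value indices. \emph{J. Amer. Statist. Assoc.}, 116:1265--1279.

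\bibitem[Einmahl et~al.(2016)]{EHZ}
Einmahl, J.~H.~J., de~Haan, L. and Zhou, C. (2016). Statistics of heteroscedastic extremes. \emph{J. R. Stat. Soc. B}, 78:31--51.

\bibitem[Einmahl et~al.(2022)]{EFHNZ}
Einmahl, J.~H.~J., Ferreira, A., de~Haan, L., Neves, C. and Zhou, C. (2022). Spatial dependence and space--time trend in extreme events. \emph{Ann. Statist.}, 50:30--52.

\bibitem[Harris(2020)]{Harris}
Harris, K.~D. (2020). A shift test for independence in generic time series. arXiv:2012.06862.

\bibitem[Ibragimov and M\"uller(2010)]{IM}
Ibragimov, R. and M\"uller, U.~K. (2010). $t$-statistic based correlation and heterogeneity robust inference. \emph{J. Bus. Econom. Statist.}, 28:453--468.

\bibitem[P\"otscher and Preinerstorfer(2019)]{PP}
P\"otscher, B.~M. and Preinerstorfer, D. (2019). Further results on size and power of heteroskedasticity and autocorrelation robust tests, with an application to trend testing. \emph{Electron. J. Stat.}, 13:3893--3942.

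\bibitem[Romano and Tirlea(2024)]{RT}
Romano, J.~P. and Tirlea, M.~A. (2024). Permutation testing for monotone trend. arXiv:2404.06239.

\bibitem[Samorodnitsky and Shen(2013)]{SS}
Samorodnitsky, G. and Shen, Y. (2013). Is the location of the supremum of a stationary process nearly uniformly distributed? \emph{Ann. Probab.}, 41:3494--3517.

\bibitem[Santer et~al.(2000)]{Santer}
Santer, B.~D. et~al. (2000). Statistical significance of trends and trend differences in layer-average atmospheric temperature time series. \emph{J. Geophys. Res.}, 105:7337--7356.

\bibitem[van~der Vaart(1998)]{vdV}
van~der Vaart, A.~W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[Yao and Zhou(2026)]{YZ}
Yao, S. and Zhou, Y. (2026). A spectral boundary for independence learnability. arXiv:2610.38999.

\bibitem[Yu(1994)]{Yu}
Yu, B. (1994). Rates of convergence for empirical processes of stationary mixing sequences. \emph{Ann. Probab.}, 22:94--116.

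\bibitem[Yuan and Shou(2024)]{YS}
Yuan, A.~E. and Shou, W. (2024). A rigorous and versatile statistical test for correlations between stationary time series. \emph{PLoS Biol.}, 22:e3002758.

\end{thebibliography}

\end{document}
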